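\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Isometries of Grassmann spaces in II$_1$ factors]{Non-surjective isometries of Grassmann spaces in II$_1$ factors}
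\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $L^p$-isometries, $0<p<\infty$, from the Grassmann space of trace $c$ projections in a II$_1$ factor into the corresponding Grassmann space of a tracial von Neumann algebra. Surjectivity is not assumed. Unless $p=2$ and $c=\frac12$, every such map is given by a Jordan $*$-homomorphism. The remaining case is that of transition probability preserving maps on projections of trace $\frac12$. There every map is an anticommuting sum of countably many $*$-homomorphisms, countably many $*$-anti-homomorphisms and a Clifford map. The maps whose ranges generate a factor are classified, up to conjugacy and orthocomplementation, by the points of the Thoma simplex.
\end{abstract}

\maketitle

\section{Introduction}

The geometry of projections is one of the oldest sources of preserver problems. Its starting point is Wigner's theorem: a map on the rank one projections of a Hilbert space that preserves the transition probabilities $\operatorname{Tr}(PQ)$ has the form
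\[
 P\mapsto VPV^*
\]
for a linear or conjugate-linear isometry $V$. No surjectivity is needed here. Following work of Moln\'ar \cite{Mol}, Geh\'er \cite{Geh} proved the same for self-maps of the set of rank $n$ projections. The only additional maps are $P\mapsto I-VPV^*$ in dimension $2n$.

The problem has a natural counterpart in continuous dimension. Let $\cA$ be a II$_1$ factor with normalized trace $\tau$, let $0<c<1$, and consider the Grassmann space
\[
 \cP_c(\cA)=\{P\in\cA: P=P^*=P^2,\ \tau(P)=c\}.
\]
A map on $\cP_c(\cA)$ is an $L^p$-isometry if it preserves $\|P-Q\|_p=\tau(|P-Q|^p)^{1/p}$. Since $\|P-Q\|_2^2=2c-2\tau(PQ)$, the $L^2$-isometries between Grassmann spaces of trace $c$ are the maps that preserve transition probabilities. These were studied in \cite{GWY,QWWY}, and surjective $L^p$-isometries were treated in \cite{QSSWY,SSGM}. The maps obtained in these papers come from Jordan $*$-homomorphisms and orthocomplementation.

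The trace $c=\frac12$ is the delicate one. In the surjective case it is handled in \cite{QSSWY} through isometries of unitary groups and their $\Rb$-linear extensions. With the classification of $L^p$-isometries of Grassmann spaces as a motivation, Cui, Wu and Yuan \cite{CWY} recently studied $\Rb$-linear unitary preservers without assuming surjectivity. They described two families that are not of Jordan type. One is built from spin systems, and the other, which they call binary, from two commuting Jordan $*$-homomorphisms. Their examples suggest that Wigner's theorem should fail for embeddings of $\cP_{1/2}(\cA)$, and raise the question of what replaces it.

In this paper we classify the $L^p$-isometries of $\cP_c(\cA)$ for all $p$ and $c$, with no surjectivity or separability assumption. Write $S_P=2P-I$. The answer is governed by the Thoma simplex
\[
 \Omega=\Bigl\{\omega=(\alpha,\beta):\ \alpha_1\ge\alpha_2\ge\dots\ge0,\ \ \beta_1\ge\beta_2\ge\dots\ge0,\ \ \sigma:=\sum_j(\alpha_j+\beta_j)\le1\Bigr\},
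\]
which parametrizes the extreme characters of the infinite symmetric group \cite{Tho}. Each $\omega\in\Omega$ defines an $L^2$-isometry $\varphi_\omega$ by
\begin{equation}\label{eq:thoma}
 S_{\varphi_\omega(P)}=\sum_{j\ge1}\sqrt{\alpha_j}\,\pi_j(S_P)\gamma_j+\sum_{j\ge1}\sqrt{\beta_j}\,\pi_{-j}(S_P)\gamma_{-j}+\sqrt{1-\sigma}\sum_{i\in J}\tau(S_P\xi_i)\gamma_i .
\end{equation}
Here the $\pi_j$ are $*$-homomorphisms and the $\pi_{-j}$ are $*$-anti-homomorphisms onto distinct factors of an infinite tensor product. The $\gamma$'s are anticommuting symmetries commuting with that tensor product, and $(\xi_i)_{i\in J}$ is an orthonormal basis of the self-adjoint part of $L^2(\cA)$. Our main theorem says that there are no other maps. Up to conjugacy and orthocomplementation, the $L^2$-isometries whose ranges generate a factor correspond bijectively to the points of $\Omega$, and a general $L^2$-isometry is given by the same construction with central operators as coefficients. The Jordan-type maps account for just the two points $\alpha_1=1$ and $\beta_1=1$.

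The paper is organized as follows. Throughout, $\cA$ is a II$_1$ factor and $\cN$ is a von Neumann algebra with a faithful normal tracial state. Both traces are denoted by $\tau$. We fix $0<c<1$ and put $\kappa=2c-1$.

In Section 2, we extend $L^2$-isometries to bounded linear maps that send $\cP_c(\cA)$ to projections. We call these Grassmann preservers. Each of them satisfies a quadratic relation of Clifford type (see Proposition \ref{prop:quad}), and this relation forces it to generate a current Lie superalgebra (see Theorem \ref{thm:current}). The proof of the latter fact is given in the appendix.

In Section 3, we show that every $L^p$-isometry $\cP_c(\cA)\to\cP_c(\cN)$ is of Jordan type when $(p,c)\ne(2,\frac12)$ (see Theorem \ref{thm:rigid}). The case $p=2$ belongs to the circle of results in \cite{GWY,QWWY} and is included for completeness.

In Section 4, we attach a spectral measure to every Grassmann preserver. Away from the origin this measure is atomic, with integral multiplicities, and its atoms are the parameters $\alpha_j$ and $-\beta_j$ (see Theorem \ref{thm:datum}).

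In Section 5, we classify all Grassmann preservers (see Theorem \ref{thm:main}) and deduce the classification of $L^2$-isometries (see Theorem \ref{thm:wigner}). Which parameters occur depends on the target. All of them occur for self-maps when $\cA$ is the hyperfinite factor, while for a free group factor every self-map is a direct sum of a Jordan-type map and a Clifford map (see Corollary \ref{cor:solid}).

Several ideas come from earlier work. As in \cite{CWY}, we use the theorems of Bunce--Wright and of Goldstein to turn commutation relations into linear maps. The last sum in \eqref{eq:thoma} is the Clifford construction familiar from Tsirelson's work \cite{Tsi}, and the other sums are modelled on Sergeev's tensor representations of the queer Lie superalgebra \cite{Ser}. Reading off Thoma parameters from a measure with integral multiplicities follows the pattern of Okounkov's proof of Thoma's theorem \cite{Ok}. Tensor products appear in a similar way for bounded representations of current algebras \cite{JN} and for characters of unitary groups of II$_1$ factors \cite{EI}. We do not use the results of these last five papers.

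\section{Structure of Grassmann preservers}

In this section we pass from isometries to linear maps and derive the relations that these maps satisfy. We write $X\circ Y=\frac12(XY+YX)$ and $E^\perp=I-E$. For a subalgebra $\cB$ of $\cA$, the space of trace zero elements of $\cB$ is denoted by $\cB_0$. Recall that every maximal abelian self-adjoint subalgebra (masa) of $\cA$ is diffuse.

A self-adjoint operator $S$ is a \textbf{balanced symmetry} on a projection $E$ if $S^2=E$ and $\tau(S)=0$. The difference of two commuting projections of equal trace is a balanced symmetry. Every balanced symmetry is a finite sum of mutually orthogonal balanced symmetries with arbitrarily small supports.

We use the following theorem of Bunce and Wright \cite[Theorem A]{BW}. If a von Neumann algebra has no summand of type I$_2$, then every bounded finitely additive map from its projections to a Banach space extends uniquely to a bounded linear map.

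\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Let $\cD$ be a masa of $\cA$. Every $H\in\cD$ with $0\le H\le I$ and $\tau(H)=c$ is a norm limit of convex combinations of elements of $\cP_c(\cD)$.
\item Let $E,F\in\cA$ be projections and $0\le t\le1$. Then some projection of trace $t$ commutes with both $E$ and $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $n$. On the spectral projection of $H$ for each interval $[\frac kn,\frac{k+1}n)$, replace $H$ by an element of $\cD$ with the same trace and with values in $\{\frac kn,\frac{k+1}n\}$. We obtain $H'=\sum_{k=0}^n\frac knE_k$, where the $E_k$ are orthogonal projections, $\tau(H')=c$ and $\|H-H'\|\le\frac1n$. Split $E_k$ into projections $E_{k,i}\in\cD$ of equal trace, indexed by $i\in\Zb/n\Zb$. The $n$ projections $P_j=\sum_k\sum_{i=1}^kE_{k,i+j}$ have trace $c$, and their average is $H'$.

(2) Let $\cB$ be the von Neumann algebra generated by $E$ and $F$. If $Q$ were a minimal projection of $\cB'\cap\cA$, then $Q\cB$ would be a subfactor of $Q\cA Q$ with trivial relative commutant. This is impossible, because a factor generated by two projections has dimension at most $4$. Hence $\cB'\cap\cA$ is diffuse.
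\end{proof}

By (1), the differences of elements of $\cP_c(\cD)$ span a norm dense subspace of $\cD_0$. Applying (1) to a corner, we also see that the balanced symmetries on $E$ span a norm dense subspace of $(E\cA E)_0$.

Let $\cB$ denote either $\cA$ or a masa of $\cA$. A \textbf{Grassmann preserver} on $\cB$ is a bounded linear map $\varphi:\cB\to\cN$ that sends $\cP_c(\cB)$ to projections. Such a map is $*$-preserving and is determined by its restriction to $\cP_c(\cB)$.

\begin{lem}\label{lem:linear}
Every $L^2$-isometry $\varphi$ from $\cP_c(\cB)$ into the projections of $\cN$ extends to a Grassmann preserver. If $\varphi$ takes values in $\cP_c(\cN)$, then the extension is unital.
\end{lem}

\begin{proof}
An isometry between subsets of real Hilbert spaces extends to an affine isometry of their closed affine hulls. By Lemma \ref{lem:basic}, the closed affine hull of $\cP_c(\cB)$ contains the hyperplane $\{H=H^*\in\cB:\tau(H)=c\}$. This hyperplane misses $0$, so $\varphi$ extends to a linear map $\cB\to L^2(\cN)$. By the same lemma, the extension sends positive contractions of trace $c$ to positive contractions. It is therefore a bounded map into $\cN$.

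If the values have trace $c$, then $\varphi$ preserves both the trace and the inner product. Hence $\tau(\varphi(I))=1=\|\varphi(I)\|_2$, which gives $\varphi(I)=I$.
\end{proof}

\begin{lem}\label{lem:form}
Let $b:\cB_0\times\cB_0\to\cN$ be a bounded symmetric bilinear map. Suppose that $b(S,T)=0$ whenever $S,T$ are balanced symmetries with $ST=0$. Then there is a unique bounded linear map $K:\cB\to\cN$ such that $b(X,Y)=K(X\circ Y)$.
\end{lem}

\begin{proof}
Let $S,T$ be commuting balanced symmetries on $E$. Then $\frac12(S+T)$ and $\frac12(S-T)$ are orthogonal balanced symmetries, so $b(S,S)=b(T,T)$. By Lemma \ref{lem:basic}(2), applied in $E\cA E$, the element $K(E):=b(S,S)$ depends only on $E$. The map $K$ is bounded and finitely additive, so it extends to a bounded linear map.

Put $b'(X,Y)=b(X,Y)-K(X\circ Y)$, and let $\cD\subseteq\cB$ be a masa. For $P_1,\dots,P_4\in\cP_c(\cD)$ we have $b'(P_i-P_j,P_i-P_j)=0$, and $2b'(P_1-P_2,P_3-P_4)$ is a signed sum of four such terms. Thus $b'$ vanishes on $\cD_0\times\cD_0$. Consequently $b'(X,X)=0$ for every self-adjoint $X\in\cB_0$, and $b'=0$. Uniqueness holds because every projection is the square of a balanced symmetry.
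\end{proof}

For a Grassmann preserver $\varphi$, let $\psi$ be its restriction to $\cB_0$ and put $Z=2c\varphi(I)-I$. Then
\begin{equation}\label{eq:affine}
 S_{\varphi(P)}=Z+\psi(S_P-\kappa I),\qquad P\in\cP_c(\cB).
\end{equation}

\begin{prop}\label{prop:quad}
There is a unique positive linear map $L:\cB\to\cN$ such that, for all $X,Y\in\cB_0$,
\begin{equation}\label{eq:quad}
 \psi(X)\circ\psi(Y)=L(X\circ Y),\qquad Z\circ\psi(X)=\kappa L(X),\qquad Z^2=I-(1-\kappa^2)L(I).
\end{equation}
\end{prop}

\begin{proof}
Let $S=E_1-E_2$ and $T=F_1-F_2$ be orthogonal balanced symmetries with $\tau(E_1+F_1)\le\min(c,1-c)$. Choose a projection $G$ orthogonal to both such that $G+E_1+F_1$ has trace $c$. By \eqref{eq:affine}, the four projections $G+E_i+F_j$ give four symmetries $W\pm\psi(S)\pm\psi(T)$ with a common $W$. The alternating sum of their squares shows that $\psi(S)\circ\psi(T)=0$. By subdividing $S$ and $T$, we may drop the restriction on their supports. Lemma \ref{lem:form} now gives $L$ and the first relation. The map $L$ is positive because $L(S^2)=\psi(S)^2$.

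If $X=S_P-\kappa I$, then $X^2=(1-\kappa^2)I-2\kappa X$. Squaring \eqref{eq:affine} therefore gives
\[
 Z^2+(1-\kappa^2)L(I)-I+2\bigl(Z\circ\psi(X)-\kappa L(X)\bigr)=0 .
\]
The closed affine hull of these $X$ is the self-adjoint part of $\cB_0$. The other two relations follow.
\end{proof}

When $\cB=\cA$, the relations \eqref{eq:quad} are the first of an infinite family. This is the algebraic core of the paper, and its proof is given in the appendix.

\begin{thm}\label{thm:current}
Let $\varphi$ be a Grassmann preserver on $\cA$. There are unique bounded linear maps $\psi_k:\cA_0\to\cN$ and $L_k:\cA\to\cN$, $k\ge0$, with $\psi_0=\psi$ and $L_0=L$, such that
\begin{align*}
 \psi_k(X)\circ\psi_l(Y)&=L_{k+l}(X\circ Y), & Z\circ\psi_k(X)&=\kappa L_k(X),\\
 [L_k(A),\psi_l(X)]&=\psi_{k+l+1}([A,X]), & [Z,L_k(A)]&=0,\\
 [L_k(A),L_l(B)]&=L_{k+l+1}([A,B])
\end{align*}
for all $A,B\in\cA$ and $X,Y\in\cA_0$. These maps are $*$-preserving, take values in the C$^*$-algebra generated by $\psi(\cA_0)$, and have norm $O(R^k)$ for some $R>0$.
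\end{thm}

\section{$L^p$-isometries of Jordan type}

In this section we treat all pairs $(p,c)$ other than $(2,\frac12)$. We use Proposition \ref{prop:quad} but not Theorem \ref{thm:current}.

For projections $P$ and $Q$ we have $|P-Q|\le I$. Hence $\|P-Q\|_p^p\le\|P-Q\|_2^2$ if $p>2$, and the reverse inequality holds if $p<2$. In both cases equality means that $|P-Q|$ is a projection, that is, that $P$ and $Q$ commute.

\begin{lem}\label{lem:commute}
Let $p\ne2$ and $c\le\frac12$, and let $\varphi:\cP_c(\cA)\to\cP_c(\cN)$ be an $L^p$-isometry. If $P$ and $Q$ commute, then so do $\varphi(P)$ and $\varphi(Q)$.
\end{lem}

\begin{proof}
Assume first that $p>2$. Let $\cD$ be a masa containing $P$ and $Q$, and fix a small $\varepsilon>0$. Apply Lemma \ref{lem:basic}(1) to $(cI-\varepsilon P-\varepsilon Q)/(1-2\varepsilon)$. We obtain convex combinations $H=\sum_i\lambda_iP_i$ of elements of $\cP_c(\cD)$, arbitrarily close to $cI$, with $P_1=P$, $P_2=Q$ and $\lambda_1=\lambda_2=\varepsilon$. Put $Q_i=\varphi(P_i)$. Then
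\begin{align*}
 \sum_{i,j}\lambda_i\lambda_j\|Q_i-Q_j\|_2^2&=2c-2\Bigl\|\sum_i\lambda_iQ_i\Bigr\|_2^2\le2c-2c^2,\\
 \sum_{i,j}\lambda_i\lambda_j\|Q_i-Q_j\|_p^p&=\sum_{i,j}\lambda_i\lambda_j\|P_i-P_j\|_2^2=2c-2\|H\|_2^2 .
\end{align*}
Subtracting, and keeping only one of the nonnegative terms, we get
\[
 0\le\varepsilon^2\bigl(\|Q_1-Q_2\|_2^2-\|Q_1-Q_2\|_p^p\bigr)\le2\|H\|_2^2-2c^2 .
\]
Letting $H\to cI$ shows that $Q_1$ and $Q_2$ commute.

Assume now that $p<2$. For projections $E,F$ of trace $c$, we have $\|E-F\|_p^p\le\tau(E\vee F)\le2c$, and $\|E-F\|_p^p=2c$ exactly when $EF=0$. Thus $\varphi$ preserves orthogonality. Choose $P'\in\cP_c(\cA)$ commuting with $Q$ such that $PP'=0$ and $Q\le P+P'$. Then
\begin{align*}
 2c&=\|\varphi(Q)-\varphi(P)\|_p^p+\|\varphi(Q)-\varphi(P')\|_p^p\\
 &\ge\|\varphi(Q)-\varphi(P)\|_2^2+\|\varphi(Q)-\varphi(P')\|_2^2\\
 &=4c-2\tau\bigl(\varphi(Q)(\varphi(P)+\varphi(P'))\bigr)\ge2c .
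\end{align*}
Equality holds throughout, so $\varphi(P)$ and $\varphi(Q)$ commute.
\end{proof}

A map $\varphi:\cP_c(\cA)\to\cP_c(\cN)$ is of \textbf{Jordan type} if
\[
 S_{\varphi(P)}=U\phi(S_P),
\]
where $\phi:\cA\to\cN$ is a unital Jordan $*$-homomorphism and $U$ is a symmetry commuting with its range, with $U=I$ when $c\neq\frac12$. Thus $\varphi(P)=\phi(P)$ on one summand and $\varphi(P)=I-\phi(P)$ on the other.

\begin{thm}\label{thm:rigid}
Let $0<p<\infty$ and $(p,c)\ne(2,\frac12)$. A map $\varphi:\cP_c(\cA)\to\cP_c(\cN)$ is an $L^p$-isometry if and only if it is of Jordan type.
\end{thm}

\begin{proof}
A Jordan $*$-homomorphism is the direct sum of a $*$-homomorphism and a $*$-anti-homomorphism, and both of these preserve normalized traces because $\cA$ is a factor. This proves sufficiency.

Let $p=2$, so that $\kappa\ne0$. By Lemma \ref{lem:linear}, $\varphi$ extends to a unital Grassmann preserver. Hence $Z=\kappa I$, and \eqref{eq:quad} gives $L(I)=I$ and $\psi=L|_{\cA_0}$. Thus $\varphi=L$ and $\varphi(X)^2=\varphi(X^2)$ for $X\in\cA_0$. It follows that $\varphi$ is a Jordan $*$-homomorphism.

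Let $p\ne2$. After replacing $\varphi$ by $P\mapsto I-\varphi(I-P)$ if necessary, we may assume that $c\le\frac12$. For each masa $\cD$, Lemma \ref{lem:commute} shows that $\varphi|_{\cP_c(\cD)}$ is an $L^2$-isometry with commutative range. It extends to a unital Grassmann preserver $\varphi_\cD$ on $\cD$. Proposition \ref{prop:quad} provides a unital positive map $L_\cD$ with
\begin{equation}\label{eq:abelian}
 \varphi_\cD(X)\varphi_\cD(Y)=L_\cD(XY),\qquad \kappa\,\varphi_\cD(X)=\kappa L_\cD(X),\qquad X,Y\in\cD_0 .
\end{equation}
If $S,T\in\cD$ are balanced symmetries on $E$ and $E^\perp$, then $L_\cD(E)L_\cD(E^\perp)=\varphi_\cD(S)^2\varphi_\cD(T)^2=0$. Hence $L_\cD$ is a $*$-homomorphism.

We claim that $L_\cD(E)$ does not depend on the masa $\cD$ containing the projection $E$. Suppose that $\tau(E)\le2c$. Choose projections $E_1\le E$ and $G\le E^\perp$ in $\cD$ with $\tau(E_1)=\frac12\tau(E)$ and $\tau(G+E_1)=c$. Then
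\[
 L_\cD(E)=\bigl(\varphi(G+E_1)-\varphi(G+E-E_1)\bigr)^2 .
\]
The right-hand side depends only on the pair $(E_1,G)$. It takes the same value on two commuting pairs, since these lie in a common masa. By Lemma \ref{lem:basic}(2), applied in both corners, any two pairs commute with a third. This proves the claim for $\tau(E)\le2c$. If the claim holds for traces at most $t$ and $\tau(E)\le2t$, then $L_\cD(E)=L_\cD(E_1)+L_\cD(E-E_1)$ depends only on the half $E_1$, and the same argument applies. The claim follows by induction.

By the Bunce--Wright theorem, the maps $L_\cD$ are the restrictions of a bounded linear map $\phi$. It is a Jordan $*$-homomorphism because it is a $*$-homomorphism on every masa. If $\kappa\ne0$, then \eqref{eq:abelian} gives $\varphi(P)=\phi(P)$. If $\kappa=0$, put $U_P=S_{\varphi(P)}\phi(S_P)$. This is a symmetry commuting with $\phi(S_P)$. By \eqref{eq:abelian}, $U_P=U_Q$ whenever $P$ and $Q$ commute. By Lemma \ref{lem:basic}(2), $U_P$ is a constant $U$, which then commutes with the range of $\phi$.
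\end{proof}

\section{Thoma parameters of Grassmann preservers}

Throughout this section, $\varphi$ is a Grassmann preserver on $\cA$. We write $\cW^*(\varphi)$ for the von Neumann algebra generated by $I$ and the range of $\varphi$, and we assume that $\cN=\cW^*(\varphi)$. We first regard the index $k$ in Theorem \ref{thm:current} as the exponent of a real variable $t\in[-R,R]$.

\begin{lem}\label{lem:calculus}
For bounded Borel functions $f$ on $[-R,R]$, there are linear maps $\psi[f]:\cA_0\to\cN$ and $L[f]:\cA\to\cN$, depending linearly on $f$, with the following properties.
\begin{enumerate}
\item $\psi[t^k]=\psi_k$ and $L[t^k]=L_k$, and $L[f]$ is a positive map if $f\ge0$.
\item If $f_n\to f$ boundedly and pointwise, then $\psi[f_n](X)\to\psi[f](X)$ and $L[f_n](A)\to L[f](A)$ boundedly in $L^2$.
\item $[Z,L[f](A)]=0$, $\ Z\circ\psi[f](X)=\kappa L[f](X)$, and
\begin{equation}\label{eq:borel}
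\begin{aligned}
 \psi[f](X)\circ\psi[g](Y)&=L[fg](X\circ Y),\\
 \bigl[L[f](A),\psi[g](X)\bigr]&=\psi[tfg]([A,X]),\\
 \bigl[L[f](A),L[g](B)\bigr]&=L[tfg]([A,B]).
\end{aligned}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Define the maps for polynomials by linearity. If $f$ is a real polynomial and $S$ is a balanced symmetry on $E$, then $L[f^2](E)=\psi[f](S)^2\ge0$. Thus, for $A\ge0$ and a positive normal functional $\nu$ on $\cN$, the sequence $\nu(L_k(A))$ is positive definite and is $O(R^k)$. By Hamburger's theorem it is the moment sequence of a unique positive measure on $[-R,R]$. Integration against these measures defines $L[f](A)$ for Borel $f$.

Put $\mu(f)=L[f](I)$. This operator is central in $\cN$, since $L_k(I)$ is central by Theorem \ref{thm:current}. For real $f$ and self-adjoint $A$ and $X$, we therefore have
\[
 |L[f](A)|\le\|A\|\,\mu(|f|),\qquad \psi[f](X)^2\le\|X\|^2\mu(f^2),
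\]
where $f$ is a polynomial in the second inequality. Every bounded Borel function is the limit of a uniformly bounded sequence of polynomials, almost everywhere for the measure $f\mapsto\tau(\mu(f))$. This defines $\psi[f]$ as a bounded $L^2$-limit and proves (2). The relations in (3) pass to the limit, because multiplication is $L^2$-continuous on bounded sets.
\end{proof}

We keep the notation $\mu(f)=L[f](I)$ and put $\eta=L[1_{\{0\}}]$. Since $t1_{\{0\}}=0$, the range of $\eta$ is also central. Let $\cZ$ be the unital von Neumann algebra generated by all $\mu(f)$ and $\eta(A)$, and let $\cE:\cN\to\cZ$ be the trace-preserving conditional expectation. As $\cZ$ is central, $\cE$ is tracial.

A Borel set $\Delta$ is \textbf{admissible} if it lies in $[\delta,R]$ or in $[-R,-\delta]$ for some $\delta>0$. Let $\epsilon=\pm1$ be its sign, and put
\[
 \Lambda_\Delta=L[|t|^{-1}1_\Delta],\qquad \chi_\Delta=\psi[|t|^{-1/2}1_\Delta],\qquad m(\Delta)=\Lambda_\Delta(I)\in\cZ .
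\]
The map $\Lambda=\Lambda_\Delta$ is positive. With $\chi=\chi_\Delta$, the relations \eqref{eq:borel} become
\begin{equation}\label{eq:block}
\begin{gathered}
 \chi(X)\circ\chi(Y)=\Lambda(X\circ Y),\\
 [\Lambda(A),\chi(X)]=\epsilon\chi([A,X]),\qquad [\Lambda(A),\Lambda(B)]=\epsilon\Lambda([A,B]).
\end{gathered}
\end{equation}
For disjoint admissible sets, the ranges of the maps $\Lambda_\Delta$ commute. The bounded map $A\mapsto\cE(\Lambda_\Delta(A))$ vanishes on commutators, so
\begin{equation}\label{eq:mean}
 \cE(\Lambda_\Delta(A))=\tau(A)\,m(\Delta).
\end{equation}
In particular, $\Lambda_\Delta$ is $L^2$-continuous on bounded sets. When dealing with a single $\Delta$, we may assume that $\epsilon=1$ by passing to $\cA^{\op}$.

The next two lemmas show that $\Lambda_\Delta(P)$ behaves like the number of particles, out of $m(\Delta)$ independent ones, that fall in $P$. We use the notation of probability theory for the joint spectral projections of commuting self-adjoint operators.

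\begin{lem}\label{lem:integer}
If $P\in\cA$ is a projection of rational trace, then the spectrum of $\Lambda_\Delta(P)$ consists of nonnegative integers. In particular, this holds for $m(\Delta)$.
\end{lem}

\begin{proof}
Assume that $\epsilon=1$. Choose a unital system of $n\times n$ matrix units $(E_{jk})$ with $n>\|m(\Delta)\|+1$, such that $P$ is a sum of some of the $E_{jj}$. The positive operators $N_j=\Lambda(E_{jj})$ commute and have sum $m(\Delta)$.

Let $j\neq k$. By \eqref{eq:block}, $\Lambda$ restricts to a bounded $*$-representation of the copy of $\mathfrak{sl}_2$ spanned by $E_{jk}$, $E_{kj}$ and $E_{jj}-E_{kk}$. It integrates to a unitary representation of $SU(2)$. Hence $N_j-N_k$ has integral spectrum.

Let $Q$ be the projection $\{N_j<1,\ N_k<1\}$. Since $[N_k,\chi(E_{jk})]=-\chi(E_{jk})$, the operator $\chi(E_{jk})$ lowers $N_k$ by one. As $N_k\ge0$, we get $\chi(E_{jk})Q=0$. Likewise $\chi(E_{kj})Q=0$. Therefore
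\[
 (N_j+N_k)Q=2\bigl(\chi(E_{jk})\circ\chi(E_{kj})\bigr)Q=0 .
\]
At almost every point of the joint spectrum, at least two coordinates are less than $1$, by the choice of $n$. These coordinates must vanish, and so all the coordinates are integers.
\end{proof}

\begin{lem}\label{lem:multinomial}
Let $\Delta_1,\dots,\Delta_r$ be disjoint admissible sets. For each $i$, let $(P_{ij})_{j=1}^n$ be a partition of $I$ into projections of trace $\frac1n$. Let $C\in\cZ$ be a nonzero projection on which each $m(\Delta_i)$ is a constant $m_i$. Under the trace $\tau(C\,\cdot)/\tau(C)$, the commuting operators $\Lambda_{\Delta_i}(P_{ij})$ are distributed as the occupation numbers obtained by throwing $m_i$ balls of colour $i$ into $n$ boxes, for $i=1,\dots,r$, all throws being uniform and independent.
\end{lem}

\begin{proof}
Cutting down by $C$, we may assume that $C=I$. Refine each partition into $N=n\ell$ projections of equal trace. For self-adjoint $H\in\cA$, \eqref{eq:block} gives
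\[
 e^{\mathrm{i}\Lambda_\Delta(H)}\Lambda_\Delta(A)e^{-\mathrm{i}\Lambda_\Delta(H)}=\Lambda_\Delta(e^{\mathrm{i}\epsilon H}Ae^{-\mathrm{i}\epsilon H}).
\]
Since $\tau$ is a trace, the joint distribution of the refined occupation numbers is invariant under permutations of the $N$ boxes, separately for each colour.

Fix a colour $i$ and assume that $\epsilon=1$. Let $(E_{jk})$ be matrix units whose diagonal is the refined partition, and put $\Lambda=\Lambda_{\Delta_i}$ and $N_j=\Lambda(E_{jj})$. Let $Q=\{N_1\ge2,\ N_2=0\}$ and $V=\Lambda(E_{21})Q$. We have $\Lambda(E_{12})Q=0$, because $\Lambda(E_{12})$ lowers $N_2$. Hence $V^*V=(N_1-N_2)Q\ge Q$. The range of $V$ lies in $\{N_1\ge1,\ N_2=1\}$, so the trace of $Q$ is at most the trace of this projection. By permutation invariance and the inequality $\sum_{j\ne k}N_jN_k\le m_i^2$, we obtain
\[
 \tau\{N_1\ge2\}\le2\,\tau\{N_1N_2\ge1\}\le2\,\tau(N_1N_2)\le\frac{2m_i^2}{N(N-1)} .
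\]
Thus, outside an event of probability $O(1/\ell)$, every refined occupation number is $0$ or $1$. All configurations of this kind are equally likely, by permutation invariance. Independent uniform throws have the same two properties. The two distributions therefore differ by $O(1/\ell)$ in total variation. We merge the boxes again and let $\ell\to\infty$.
\end{proof}

\begin{thm}\label{thm:datum}
There are unique decreasing sequences $(\alpha_j)_{j\ge1}$ and $(\beta_j)_{j\ge1}$ of positive operators in $\cZ$ such that
\begin{equation}\label{eq:mu}
 \mu(f)=\sum_j\alpha_jf(\alpha_j)+\sum_j\beta_jf(-\beta_j)+f(0)\eta(I).
\end{equation}
Put $\sigma=\sum_j(\alpha_j+\beta_j)$. Then
\begin{equation}\label{eq:EL}
 \cE(L(A))=\tau(A)\sigma+\eta(A),\qquad A\in\cA,
\end{equation}
and the $\cZ$-valued kernel
\begin{equation}\label{eq:kernel}
 k(P,Q)=I-\sigma-\eta(I)+\eta(S_P\circ S_Q),\qquad P,Q\in\cP_c(\cA),
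\end{equation}
is positive semidefinite. In particular, $I-\sigma=k(P,P)\ge0$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:integer}, the projections $\{m((r,R])\ge j\}$, $r>0$, form a decreasing right-continuous family. They are the spectral projections $\{\alpha_j>r\}$ of a unique positive operator $\alpha_j\in\cZ$. The identity $m(\Delta)=\sum_j1_\Delta(\alpha_j)$ holds for $\Delta=(r,R]$, and hence for every positive admissible set. We define $\beta_j$ in the same way on the negative half-line. Since $d\mu=|t|\,dm$ away from $0$, this proves \eqref{eq:mu}, and \eqref{eq:mu} in turn determines the two sequences. Equation \eqref{eq:EL} follows from \eqref{eq:mean} and Lemma \ref{lem:calculus}(2).

Let $\lambda_i\in\Rb$ and $P_i\in\cP_c(\cA)$. Put $\lambda=\sum_i\lambda_i$, $X=\sum_i\lambda_i(S_{P_i}-\kappa I)$ and $V=\lambda Z+\psi[1_{\{0\}}](X)$. Then
\[
 V^2=\lambda^2Z^2+2\lambda\kappa\,\eta(X)+\eta(X^2)\in\cZ .
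\]
Using $Z^2=I-(1-\kappa^2)(\sigma+\eta(I))$, we find that
\[
 \sum_{i,j}\lambda_i\lambda_jk(P_i,P_j)=V^2-\lambda^2\kappa^2\sigma .
\]

To see that this is positive, let $\Delta_+=[\delta,R]$, $\Delta_-=[-R,-\delta]$ and $f=1_{\Delta_+\cup\Delta_-}$. Choose $E\in\cP_{1/2}(\cA)$ and put $Y=\psi[f](S_E)$. Then $Y^2=\mu(f)$ and $V\circ Y=\lambda\kappa L[f](S_E)$. Since $|V|$ and $|Y|$ are central, we have $(V\circ Y)^2\le V^2Y^2$. On the projection
\[
 Q=\{\Lambda_{\Delta_+}(E^\perp)=\Lambda_{\Delta_-}(E^\perp)=0\},
\]
the operator $L[f](E^\perp)$ vanishes, so $L[f](S_E)Q=\mu(f)Q$. Hence $\lambda^2\kappa^2\mu(f)^2Q\le V^2\mu(f)Q$. By Lemma \ref{lem:multinomial}, $\cE(Q)=2^{-m(\Delta_+)-m(\Delta_-)}$ is invertible. Applying $\cE$, we get $\lambda^2\kappa^2\mu(f)\le V^2$. Finally, $\mu(f)$ increases to $\sigma$ as $\delta\to0$.
\end{proof}

We call $(\cZ,\alpha,\beta,\eta)$, together with the state $\tau|_\cZ$, the \textbf{Thoma datum} of $\varphi$. The construction is canonical, so it commutes with normal $*$-homomorphisms of the target.

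\section{Standard Grassmann preservers}

In this section we show that every possible Thoma datum occurs and that it determines the preserver. Two Grassmann preservers $\varphi$ and $\varphi'$ are \textbf{conjugate} if a trace-preserving $*$-isomorphism $\cW^*(\varphi)\to\cW^*(\varphi')$ carries $\varphi$ to $\varphi'$. We write $\varphi^\perp$ for the Grassmann preserver with $\varphi^\perp(P)=I-\varphi(P)$ on $\cP_c(\cA)$. The map $\varphi\oplus\varphi^\perp$ takes values in $\cN\oplus\cN$, which carries the average of the two traces. Passing to $\varphi^\perp$ changes the signs of $Z$ and $\psi_k$ but leaves $L_k$ unchanged. Hence $\varphi$, $\varphi^\perp$ and $\varphi\oplus\varphi^\perp$ have the same Thoma datum.

An abstract \textbf{datum} $D=(\cZ,\alpha,\beta,\eta)$ consists of an abelian von Neumann algebra $\cZ$ with a faithful normal state, decreasing sequences $\alpha,\beta$ of positive operators in $\cZ$ with $\sigma=\sum_j(\alpha_j+\beta_j)\le I$, and a positive linear map $\eta:\cA\to\cZ$. We require that these generate $\cZ$ and that the kernel \eqref{eq:kernel} be positive semidefinite.

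\begin{example}\label{ex:standard}
Let $D$ be a datum. There are maps $g_i$, $i\in J$, from $\cP_c(\cA)$ to the self-adjoint part of $\cZ$ such that $k(P,Q)=\sum_ig_i(P)g_i(Q)$. To obtain them, expand in an orthonormal basis of the self-dual Hilbert $\cZ$-module associated with $k$ \cite[Theorem 3.12]{Pas}, and take real and imaginary parts of the coefficients. We take the index set $J$ to be disjoint from $\Zb$.

Let $\cT$ be the tracial tensor product of countably many copies of $\cA$ and of $\cA^{\op}$. For $j\ge1$, let $\pi_j$ be the isomorphism of $\cA$ onto the $j$-th copy of $\cA$, and $\pi_{-j}$ the anti-isomorphism onto the $j$-th copy of $\cA^{\op}$. Let $\cC$ be the von Neumann algebra generated by anticommuting symmetries $\gamma_j$, $j\in(\Zb\setminus\{0\})\cup J$, with the trace that vanishes on all products of distinct generators. Put $\theta_j=\alpha_j$ and $\theta_{-j}=-\beta_j$. In $\cZ\,\overline\otimes\,\cT\,\overline\otimes\,\cC$, define
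\begin{equation}\label{eq:standard}
 S_{\varphi_D(P)}=\sum_{j\ne0}|\theta_j|^{1/2}\pi_j(S_P)\gamma_j+\sum_{i\in J}g_i(P)\gamma_i .
\end{equation}
The terms anticommute and their squares add up to $\sigma+k(P,P)=I$. So the series converges boundedly in $L^2$ to a symmetry. If $\lambda_r\in\Rb$, $\sum_r\lambda_r=0$ and $X=\sum_r\lambda_rS_{P_r}$, then
\[
 \Bigl(\sum_r\lambda_rS_{\varphi_D(P_r)}\Bigr)^2=\sum_{j\ne0}|\theta_j|\pi_j(X^2)+\eta(X^2).
\]
Thus $\varphi_D$ extends to a Grassmann preserver with $L=\sum_j|\theta_j|\pi_j+\eta$. We call it the \textbf{standard preserver} of $D$, and we call it a \textbf{Clifford map} if $\sigma=0$. Taking commutators, we find for $k\ge1$ that
\[
 \psi_k(X)=\sum_{j\ne0}|\theta_j|^{1/2}\theta_j^k\,\pi_j(X)\gamma_j,\qquad L_k(A)=\sum_{j\ne0}|\theta_j|\theta_j^k\,\pi_j(A).
\]
Hence $L[f]=\sum_j|\theta_j|f(\theta_j)\pi_j+f(0)\eta$, and the Thoma datum of $\varphi_D$ is $D$.

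The trace-preserving automorphism $\vartheta$ that changes the sign of every $\gamma$ sends $S_{\varphi_D(P)}$ to $-S_{\varphi_D(P)}$. Consequently, every product of an odd number of these symmetries has trace zero.
\end{example}

\begin{prop}\label{prop:moments}
For every Grassmann preserver $\varphi$ on $\cA$, the even moments
\[
 \tau\bigl(S_{\varphi(P_1)}S_{\varphi(P_2)}\cdots S_{\varphi(P_{2n})}\bigr),\qquad P_i\in\cP_c(\cA),
\]
depend only on the Thoma datum of $\varphi$.
\end{prop}

\begin{proof}
Call $Z$ and the operators $\psi[f](X)$ odd letters, and the operators $L[f](A)$ even letters. By \eqref{eq:affine}, it suffices to show that the datum determines $\cE(W)$ for each word $W$ containing an even number of odd letters.

Suppose that $W$ contains an odd letter. Since $\cE$ is tracial, we may assume that $W=\xi V$ with $\xi$ odd. Then $2\cE(W)=\cE(\xi V+V\xi)$. Move $\xi$ through $V$ one letter at a time, using anticommutators with odd letters and commutators with even letters. By Lemma \ref{lem:calculus}(3) and the identity $Z^2=I-(1-\kappa^2)\mu(1)$, this writes $\xi V+V\xi$ as a combination of shorter words, each with an even number of odd letters. The coefficients lie in $\cZ$ and are determined by the datum. By induction we are reduced to words in even letters.

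By Lemma \ref{lem:calculus}(2), each $L[f](A)$ is a bounded $L^2$-limit of linear combinations of $\eta(A)$ and of operators $\Lambda_\Delta(A)$. The factors $\eta(A)$ lie in $\cZ$ and are part of the datum. After passing to a common refinement of the sets $\Delta$, we are left with words in operators $\Lambda_{\Delta_i}(A)$, where $\Delta_1,\dots,\Delta_r$ are disjoint and each $A$ is self-adjoint. By \eqref{eq:block}, such a word equals its symmetrization up to shorter words of the same kind. By induction and polarization, it is enough to determine
\[
 \cE\bigl(\Lambda_{\Delta_1}(H_1)^{k_1}\cdots\Lambda_{\Delta_r}(H_r)^{k_r}\bigr)
\]
for self-adjoint $H_1,\dots,H_r$. Since $\Lambda_{\Delta_i}$ is $L^2$-continuous on bounded sets, we may assume that each $H_i$ is a linear combination of the members of a partition of $I$ into projections of trace $\frac1n$. Lemma \ref{lem:multinomial} then computes this expectation in terms of the operators $m(\Delta_i)$, which are determined by $\alpha$ and $\beta$.
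\end{proof}

We can now classify Grassmann preservers.

\begin{thm}\label{thm:main}
Let $\varphi:\cA\to\cN$ be a Grassmann preserver with Thoma datum $D$. Then $\varphi\oplus\varphi^\perp$ is conjugate to the standard preserver $\varphi_D$. In particular, there is a unital normal $*$-homomorphism $\rho:\cW^*(\varphi_D)\to\cN$ such that
\[
 \varphi(P)=\rho(\varphi_D(P)),\qquad P\in\cP_c(\cA).
\]
Every datum occurs. Two Grassmann preservers $\varphi_1,\varphi_2$ have isomorphic data if and only if $\varphi_1\oplus\varphi_1^\perp$ and $\varphi_2\oplus\varphi_2^\perp$ are conjugate.
\end{thm}

\begin{proof}
The maps $\varphi\oplus\varphi^\perp$ and $\varphi_D$ have the same datum, so their even moments agree by Proposition \ref{prop:moments}. The odd moments of both vanish. Two families of self-adjoint operators with the same moments under faithful normal traces generate von Neumann algebras that are isomorphic by a trace-preserving isomorphism matching the generators. This gives the conjugacy, and $\rho$ is its composition with the projection of $\cN\oplus\cN$ onto the first summand. The last two assertions follow from Example \ref{ex:standard} and the canonical nature of the datum.
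\end{proof}

For $\omega=(\alpha,\beta)\in\Omega$, take $\cZ=\Cb$ and $\eta=(1-\sigma)\tau$. Then $k(P,Q)=(1-\sigma)\tau(S_PS_Q)$ is positive semidefinite, and the standard preserver is the map $\varphi_\omega$ of \eqref{eq:thoma}. We call a map $\varphi$ \textbf{factorial} if $\cW^*(\varphi)$ is a factor.

\begin{thm}\label{thm:wigner}
\begin{enumerate}
\item The $L^2$-isometries from $\cP_c(\cA)$ into the projections of $\cN$ are exactly the restrictions of the Grassmann preservers whose Thoma datum satisfies
\begin{equation}\label{eq:iso}
 \tau(\eta(A))=(1-\tau(\sigma))\,\tau(A),\qquad A\in\cA .
\end{equation}
In particular, each of them is the image of a map \eqref{eq:standard} under a normal $*$-homomorphism.
\item If $c=\frac12$, these maps take values in $\cP_{1/2}(\cN)$ and satisfy $\sigma+\eta(I)=I$. They are exactly the transition probability preserving maps $\cP_{1/2}(\cA)\to\cP_{1/2}(\cN)$.
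\item For every $c$, the assignment $\varphi\mapsto(\alpha,\beta)$ is a bijection from the factorial $L^2$-isometries of $\cP_c(\cA)$, taken up to conjugacy and the exchange of $\varphi$ with $\varphi^\perp$, onto the Thoma simplex $\Omega$. If $\varphi$ corresponds to $\omega$, then $\varphi_\omega$ is conjugate to $\varphi\oplus\varphi^\perp$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{lem:linear}, we need only consider Grassmann preservers. For these,
\[
 \|\varphi(P)-\varphi(Q)\|_2^2=\tau\bigl(\psi(P-Q)^2\bigr)=\tau\bigl(L((P-Q)^2)\bigr).
\]
Every projection of small trace has the form $(P-Q)^2$. Hence $\varphi$ is an isometry on $\cP_c(\cA)$ if and only if $L$ preserves the trace. By \eqref{eq:EL}, this is condition \eqref{eq:iso}.

(2) Here $\kappa=0$, so $Z^2=I-L(I)$ has trace zero. Thus $Z=0$ and $\sigma+\eta(I)=L(I)=I$. Given $P$, choose $Q\in\cP_{1/2}(\cA)$ with $S_P\circ S_Q=0$. Then the symmetries $S_{\varphi(P)}$ and $S_{\varphi(Q)}$ anticommute, so $\tau(\varphi(P))=\frac12$.

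(3) If $\varphi$ is factorial, then $\cZ=\Cb$, and \eqref{eq:iso} gives $\eta=(1-\sigma)\tau$. So the datum is a point $\omega\in\Omega$, and $\varphi\oplus\varphi^\perp$ is conjugate to $\varphi_\omega$ by Theorem \ref{thm:main}. The two coordinate projections map $\cW^*(\varphi\oplus\varphi^\perp)$ onto factors and have no common kernel. Hence every factorial summand of $\varphi_\omega$ is conjugate to $\varphi$ or to $\varphi^\perp$. This proves injectivity.

For surjectivity, fix $\omega$ and let $C\ne0$ be a $\vartheta$-invariant central projection of $\cW^*(\varphi_\omega)$. With the normalized trace, $C\varphi_\omega$ has datum $\omega$ and vanishing odd moments. By Proposition \ref{prop:moments}, it has the same moments as $\varphi_\omega$. Thus $\tau(CW)=\tau(C)\tau(W)$ for all $W\in\cW^*(\varphi_\omega)$, and $C=I$. The involution $\vartheta$ therefore acts ergodically on the center, which must have dimension at most $2$. So $\varphi_\omega$ has a factorial summand. This summand has datum $\omega$, and it is an isometry by (1).
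\end{proof}

\begin{rem}
For $\varphi_\omega$ and $k\ge1$, we have $L_k(I)=\sum_j\alpha_j^{k+1}+(-1)^k\sum_j\beta_j^{k+1}$, which is the value of Thoma's character on a cycle of length $k+1$. The parameters also measure how far $\varphi_\omega$ is from preserving commutativity. Let $c=\frac12$, and let $P,Q$ commute with $\tau(PQ)=\frac14$. Then $S_{\varphi_\omega(P)}\circ S_{\varphi_\omega(Q)}=\sum_j|\theta_j|\pi_j(S_PS_Q)$, and it follows that
\[
 \bigl\|[\varphi_\omega(P),\varphi_\omega(Q)]\bigr\|_2^2=\frac14\Bigl(1-\sum_j\alpha_j^2-\sum_j\beta_j^2\Bigr).
\]
This vanishes only at the two points $\alpha_1=1$ and $\beta_1=1$.
\end{rem}

If $\cA$ is the hyperfinite II$_1$ factor with separable predual, then $\cT\,\overline\otimes\,\cC\cong\cA$. So every $\varphi_\omega$ is realized as a self-map of $\cP_{1/2}(\cA)$. For other factors the possibilities can be much more restricted. Recall that a II$_1$ factor is solid if the relative commutant of each diffuse von Neumann subalgebra is amenable. Free group factors are solid \cite{Oz}.

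\begin{cor}\label{cor:solid}
Let $\cA$ be non-amenable, let $\cN$ be a II$_1$ factor, and let $\varphi:\cP_{1/2}(\cA)\to\cP_{1/2}(\cN)$ preserve transition probabilities.
\begin{enumerate}
\item If $\cN$ is amenable, then $\varphi$ is the image of a Clifford map under a normal $*$-homomorphism.
\item If $\cN$ is solid, then $\varphi$ is the direct sum of such a map and a map of Jordan type. Either summand may be absent.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Delta$ be admissible, let $E\in\cP_{1/2}(\cA)$, and put $Q=\{\Lambda_\Delta(E)=1\}$. By Lemma \ref{lem:multinomial}, $\cE(Q)=m(\Delta)2^{-m(\Delta)}$. By Lemma \ref{lem:integer} and $L^2$-continuity, the map $A\mapsto\Lambda_\Delta(A)Q$ on $E\cA E$ sends projections to projections, so it is a Jordan $*$-homomorphism. By \eqref{eq:block}, it is a unital $*$-homomorphism or $*$-anti-homomorphism into $Q\cN Q$. If $\cN$ is amenable, then $Q=0$ for every $\Delta$, and $\sigma=0$. This proves (1).

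Let $\cN$ be solid. Choose an infinite sequence of anticommuting balanced symmetries $T_n$ on $E^\perp$. The operators $\psi(T_n)$ anticommute, have the common square $L(E^\perp)$, and commute with $\Lambda_\Delta(E\cA E)$. Their polar parts generate a II$_1$ factor on the support of $L(E^\perp)$. Solidity therefore forces $QL(E^\perp)=0$. Hence $Q\eta(E^\perp)=0$, and $Q\Lambda_{\Delta'}(E^\perp)=0$ for every admissible $\Delta'$.

We now apply $\cE$ and Lemma \ref{lem:multinomial}, and let $E$ vary. On the support of $m(\Delta)$ we obtain $\eta=0$, $m(\Delta)=1$, and $m(\Delta')=0$ for $\Delta'$ disjoint from $\Delta$. Since $\sigma+\eta(I)=I$, it follows that on the support of $\sigma$ the operators $\alpha_1$ and $\beta_1$ are complementary projections and all other parameters vanish. There $L$ is a Jordan $*$-homomorphism, and \eqref{eq:standard} reads $S_{\varphi_D(P)}=UL(S_P)$ with $U=\alpha_1\gamma_1+\beta_1\gamma_{-1}$. On the complement of the support of $\sigma$, the map $\varphi_D$ is a Clifford map. Theorem \ref{thm:main} completes the proof.
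\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:current}}

We need two published results. The first is Goldstein's theorem \cite[Theorem 1.10]{Go}, \cite[Theorem 3.1]{HL}. If a bounded bilinear form on a C$^*$-algebra vanishes on all pairs of self-adjoint elements with product zero, then it has the form $f(AB)+g(BA)$ for bounded functionals $f$ and $g$. The second is due to Fack and de la Harpe \cite{FH}. Every trace zero element $X$ of a II$_1$ factor is a sum of ten commutators $[A_i,B_i]$, with $\|A_i\|\|B_i\|$ bounded by an absolute constant times $\|X\|$. By subtracting scalars, we may take $A_i$ and $B_i$ to have trace zero.

\begin{lem}\label{lem:factor}
Let $b:\cA\times\cA\to\cN$ be a bounded bilinear map that vanishes on commuting self-adjoint pairs. Then $b(A,B)=T([A,B])$ for a unique linear map $T:\cA_0\to\cN$. Moreover $\|T\|\le C_0\|b\|$, where $C_0$ is an absolute constant.
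\end{lem}

\begin{proof}
We argue as in \cite[Lemma A.1]{CWY}. For $\nu\in\cN^*$, Goldstein's theorem gives $\nu(b(A,B))=f(AB)+g(BA)$, and taking $B=I$ shows that $g=-f$. Hence $\sum_i[A_i,B_i]=0$ implies $\sum_ib(A_i,B_i)=0$. By the theorem of Fack and de la Harpe, $T$ is defined on all of $\cA_0$ and satisfies the stated bound.
\end{proof}

The next lemma is a variant of the fact that commuting linear maps on perfect Lie algebras belong to the centroid; compare \cite{BZ}.

\begin{lem}\label{lem:invariant}
Let $b,b':\cA_0\times\cA_0\to\cN$ be bounded bilinear maps such that
\[
 b([A,X],Y)+b'(X,[A,Y])=0,\qquad A,X,Y\in\cA_0 .
\]
Then there is $W\in\cN$ such that $b(X,Y)=b'(X,Y)=\tau(XY)W$.
\end{lem}

\begin{proof}
The trilinear map $b([A,X],Y)$ is antisymmetric in $(A,X)$ and, by hypothesis, in $(A,Y)$. It is therefore alternating, and
\begin{equation}\label{eq:cyclic}
 b([A,X],Y)=b([X,Y],A).
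\end{equation}
Put $r(A,X,U,V)=b([A,X],[U,V])=b([X,[U,V]],A)$. This map is antisymmetric in $(A,X)$ and in $(U,V)$. By the Jacobi identity, its cyclic sum over $X,U,V$ vanishes. These are the symmetries of a curvature tensor, and they imply that $r(A,X,U,V)=r(U,V,A,X)$. Since commutators span $\cA_0$, the map $b$ is symmetric. Now \eqref{eq:cyclic} gives $b([A,X],Y)+b(X,[A,Y])=0$. Hence $b'=b$.

Let $X\in(E\cA E)_0$ and $Y\in(E^\perp\cA E^\perp)_0$. Writing $X$ as a sum of commutators in $(E\cA E)_0$, we see from \eqref{eq:cyclic} that $b(X,Y)=0$. By Lemma \ref{lem:form}, $b(X,Y)=K(X\circ Y)$ for a bounded linear map $K$, and the invariance of $b$ gives $K([A,X\circ Y])=0$. The products $X\circ Y$ span a dense subspace of $\cA$. So $K$ vanishes on $\cA_0$, and we may take $W=K(I)$.
\end{proof}

Let $\varphi$ be a Grassmann preserver on $\cA$, and write $\delta_A=[L(A),\,\cdot\,]$. If $E$ and $F$ are orthogonal projections, then $L(E)$ and $L(F)$ are the squares of two anticommuting operators, so they commute. It follows that $L(E)$ commutes with $L(A)$ whenever the projection $E$ commutes with $A$.

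Call a bounded linear map $\chi:\cA_0\to\cN$ \textbf{local} if $\delta_E\chi(X)=0$ whenever $X\in\cA_0$ commutes with the projection $E$. Thus $L|_{\cA_0}$ is local.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item A bounded linear map $\chi$ is local provided that $\delta_E\chi(X)=0$ for every projection $E$ and every $X\in(E\cA E)_0+(E^\perp\cA E^\perp)_0$.
\item The map $\psi$ is local.
\item If $\chi$ is local, there is a unique linear map $\Theta\chi:\cA_0\to\cN$ such that
\[
 \delta_A\chi(X)=(\Theta\chi)([A,X]),\qquad A\in\cA,\ X\in\cA_0 .
\]
The map $\Theta\chi$ is local, and $\|\Theta\chi\|\le R\|\chi\|$ for a constant $R>0$ depending only on $\|L\|$. If $\chi$ is $*$-preserving, then so is $\Theta\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $E_1,E_2,E_3$ be orthogonal projections of equal trace, and put $Y=\chi(E_1-E_2)$. The hypothesis gives $\delta_{E_1}Y=-\delta_{E_2}Y$ and $\delta_{E_1}Y=\delta_{E_1}\chi(E_1-E_3)$. Since $\delta_{E_1}$ and $\delta_{E_2}$ commute,
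\[
 \delta_{E_1}^2Y=-\delta_{E_2}\delta_{E_1}Y=-\delta_{E_1}\delta_{E_2}\chi(E_1-E_3)=0 .
\]
The operator $\delta_{E_1}$ is self-adjoint on $L^2(\cN)$, so $\delta_{E_1}Y=0$.

Given a projection $E\ne0,I$, choose nonzero projections $E_1\le E$ and $E_2\le E^\perp$ of the same small trace. Then $\delta_EY=\delta_{E_1}Y+\delta_{E-E_1}Y=0$. This proves (1), because every trace zero element commuting with $E$ lies in $\Cb(E_1-E_2)+(E\cA E)_0+(E^\perp\cA E^\perp)_0$.

(2) For every balanced symmetry $S$ on $E$, the operator $L(E)=\psi(S)^2$ commutes with $\psi(S)$. Hence it commutes with $\psi((E\cA E)_0)$. If $X\in(E^\perp\cA E^\perp)_0$, then $\psi(X)$ anticommutes with $\psi(S)$, so it commutes with $L(E)$. Now apply (1).

(3) Apply Lemma \ref{lem:factor} to $b(A,B)=\delta_A\chi(B-\tau(B)I)$. This gives $\Theta\chi$ and the norm bound. The last assertion follows by taking adjoints in the defining identity. If $A$ and $X$ commute with $E$, then
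\[
 \delta_E(\Theta\chi)([A,X])=\delta_A\delta_E\chi(X)=0 .
\]
Such commutators span $(E\cA E)_0+(E^\perp\cA E^\perp)_0$, so $\Theta\chi$ is local by (1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:current}}]
Put $\psi_k=\Theta^k\psi$. We first construct, by induction on $n$, bounded linear maps $L_n:\cA\to\cN$ such that $L_n|_{\cA_0}=\Theta^n(L|_{\cA_0})$ and
\begin{equation}\label{eq:ind}
 \psi_k(X)\circ\psi_l(Y)=L_n(X\circ Y),\qquad k+l=n .
\end{equation}
The case $n=0$ is Proposition \ref{prop:quad}. Assume that \eqref{eq:ind} holds for $n$. Given a projection $E$, choose a balanced symmetry $S$ on $I$ that commutes with $E$. Then $L_n(I)=\psi_n(S)\circ\psi(S)$ is annihilated by $\delta_E$. Hence $\delta_AL_n(I)=0$ for all $A$, and
\[
 \delta_AL_n(B)=K([A,B]),\qquad A,B\in\cA,
\]
where $K=\Theta^{n+1}(L|_{\cA_0})$. Extend $K$ to $\cA$ by setting $K(I)=0$. Applying the derivation $\delta_A$ to \eqref{eq:ind} shows that the maps
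\begin{align*}
 b(X,Y)&=\psi_{k+1}(X)\circ\psi_l(Y)-K(X\circ Y),\\
 b'(X,Y)&=\psi_k(X)\circ\psi_{l+1}(Y)-K(X\circ Y)
\end{align*}
satisfy the hypothesis of Lemma \ref{lem:invariant}. So both are equal to $\tau(XY)W$ for some $W$. The operator $W$ does not depend on $(k,l)$, because consecutive choices of $(k,l)$ share one of the two maps. Setting $L_{n+1}(A)=K(A)+\tau(A)W$ completes the induction.

By construction, $\psi_k$ and $L_k$ are $*$-preserving and take values in the C$^*$-algebra generated by $\psi(\cA_0)$. Lemma \ref{lem:local}(3) and the formula $L_k(I)=\psi_k(S)\circ\psi(S)$ show that their norms are $O(R^k)$.

Next we show that, for every local map $\chi$,
\begin{equation}\label{eq:action}
 [L_k(A),\chi(X)]=(\Theta^{k+1}\chi)([A,X]),\qquad A,X\in\cA_0 .
\end{equation}
For $k=0$ this is the definition of $\Theta$. If it holds for $k$, then the identity $L_{k+1}([A,B])=\delta_AL_k(B)$ gives
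\begin{align*}
 [L_{k+1}([A,B]),\chi(X)]&=\delta_A[L_k(B),\chi(X)]-[L_k(B),\delta_A\chi(X)]\\
 &=(\Theta^{k+2}\chi)\bigl([A,[B,X]]-[B,[A,X]]\bigr)=(\Theta^{k+2}\chi)([[A,B],X]).
\end{align*}
This proves \eqref{eq:action}.

To treat $A=I$, let $T$ be a balanced symmetry whose support has trace at most $\frac12$. Choose $E\in\cP_{1/2}(\cA)$ with $ET=0$, and a balanced symmetry $S$ on $E$. By \eqref{eq:ind}, both $\psi_k(S)$ and $\psi(S)$ anticommute with $\psi(T)$. Hence $L_k(E)=\psi_k(S)\circ\psi(S)$ commutes with $\psi(T)$. So does $L_k(S_E)$, by \eqref{eq:action}. Thus $L_k(I)=2L_k(E)-L_k(S_E)$ commutes with $\psi(T)$. These $T$ span a dense subspace of $\cA_0$, so $L_k(I)$ commutes with the C$^*$-algebra generated by $\psi(\cA_0)$. Together with \eqref{eq:action} for $\chi=\psi_l$ and for $\chi=L_l|_{\cA_0}$, this proves the two commutator relations that do not involve $Z$.

It remains to prove the relations involving $Z$. Suppose that $Z\circ\psi_k(X)=\kappa L_k(X)$ for all $X\in\cA_0$. Then
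\[
 [Z,L_k(X^2)]=[Z,\psi_k(X)\circ\psi(X)]=\kappa[L_k(X),\psi(X)]+\kappa[L(X),\psi_k(X)]=0,
\]
so $Z$ commutes with the range of $L_k$. By Proposition \ref{prop:quad}, this applies to $k=0$, and hence $\delta_AZ=0$. Applying $\delta_A$ to the identity $Z\circ\psi_k(X)=\kappa L_k(X)$ now gives
\[
 Z\circ\psi_{k+1}([A,X])=\kappa L_{k+1}([A,X]).
\]
Both relations follow by induction.

Finally, the relations determine $\psi_{k+1}$ from $\psi_k$, and $L_k$ from $\psi_k$. This proves uniqueness.
\end{proof}

\end{document}
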